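\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sect}[1]{\par\vspace{0.6cm}{\bf #1}\par\nopagebreak\vspace{0.2cm}}
\newcommand{\stat}[1]{\par\vspace{0.25cm}{\bf #1}}
\newcommand{\pf}{\par\vspace{0.1cm}{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\par\vspace{0.1cm}}

\title{\Large\bf Direct Sum Decompositions of Gorenstein Injective Modules
\thanks{2020 Mathematics Subject Classification. 13C11, 13C14, 13D02, 13D09, 18G25.}}
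\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=18pt
\maketitle

\begin{abstract}
By a theorem of Matlis, every injective module over a commutative noetherian ring is a direct sum of indecomposable modules. For Gorenstein injective modules over Gorenstein rings of finite Krull dimension, Enochs and Huang found filtrations that serve as a substitute for these decompositions. We determine when the decompositions themselves exist, for an arbitrary commutative noetherian ring $R$.

Every Gorenstein injective $R$-module is a direct sum of indecomposable modules if and only if, for each prime ideal $P$, either all Gorenstein injective modules concentrated at $P$ are injective or the completion of $R_P$ is a simple hypersurface singularity. In that case we classify all Gorenstein injective modules. The main step produces a hypersurface without assuming that the ring is Gorenstein, or that it has a non-free finitely generated Gorenstein projective module. For rings with a dualizing complex we deduce that the same condition decides whether Kaplansky's theorem holds for Gorenstein projective modules.
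\end{abstract}

\sect{1. Introduction}

In what follows $R$ is a commutative noetherian ring, with no restriction on its Krull dimension. For a prime ideal $P$ we write $\kappa(P)$ for the residue field of $R_P$, $\widehat{R_P}$ for the completion of $R_P$, and $E(R/P)$ for the injective envelope of $R/P$. Differentials have degree $1$, and $Z^nX$ is the module of $n$-cycles of a complex $X$. For complexes $M$ and $X$ we put
$$\la M,X\ra=\bigoplus_{n\in\mathbb Z}H^n\Hom_R(M,X).$$

Our goal is Theorem 5.2, which says over which rings Matlis' theorem has a Gorenstein counterpart. The numbered items below describe the earlier work on this question and collect the facts we will use.

\begin{itemize}
\item[(1)] Every injective module is a direct sum of modules $E(R/P)$, and these have local endomorphism rings [20]. Following [8], a module has {\it property $t(P)$} if it is an $R_P$-module and each of its elements is killed by a power of $P$. Such a module is an $\widehat{R_P}$-module, and $R$-linear maps between such modules are $\widehat{R_P}$-linear. The injective modules with property $t(P)$ are the direct sums of copies of $E(R/P)$, and the property passes to the terms of a minimal injective resolution. We write $\Gamma_P$ for the submodule of elements killed by a power of $P$.

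\item[(2)] A complex $X$ of injective modules is {\it totally acyclic} if $X$ is acyclic and $\Hom_R(I,X)$ is acyclic for every injective module $I$. The modules $Z^0X$ for such $X$ are the {\it Gorenstein injective} modules. Gorenstein projective modules are defined dually. We use the following standard facts (see [9] and [12]). Both classes are closed under direct summands, and products of totally acyclic complexes of injective modules are totally acyclic. If $X$ and $Y$ are totally acyclic, each map $Z^0X\to Z^0Y$ is induced by a chain map $X\to Y$ which is unique up to homotopy. So $X$ is contractible if $Z^0X$ is injective. A totally acyclic complex of injective $R_P$-modules is totally acyclic over $R$. An acyclic complex of injective modules is totally acyclic if the ring is Gorenstein local, and contractible if the ring is regular local.

\item[(3)] A complete Cohen-Macaulay local ring has {\it finite Cohen-Macaulay type} if it has only finitely many indecomposable maximal Cohen-Macaulay modules up to isomorphism. Its localizations at non-maximal primes are then regular [1]. We call a complete Gorenstein local ring a {\it simple singularity} if it has finite Cohen-Macaulay type and is not regular. Such a ring is a hypersurface [11]. The simple singularities with coefficient field $\mathbb C$ are those of types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ ([6], [17]).

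\item[(4)] Enochs and Huang showed that over a Gorenstein ring of finite Krull dimension each Gorenstein injective module has a canonical filtration whose factors are direct sums of Gorenstein injective modules with properties $t(P)$ ([8], Theorem 3.1). Feickert and Sather-Wagstaff extended this to Cohen-Macaulay rings with a dualizing module and showed that the filtration need not split [10]. Over a general $R$, a direct sum of Gorenstein injective modules need not even be Gorenstein injective [13].

The results closest to ours concern Gorenstein projective modules. Suppose a local ring has a non-free finitely generated Gorenstein projective module. Christensen, Piepmeyer, Striuli and Takahashi proved that if it has only finitely many indecomposable ones, then it is Gorenstein [7]. For a complete ring, Beligiannis proved that this finiteness holds exactly when the ring is Gorenstein and all its Gorenstein projective modules are direct sums of finitely generated modules [3]. Our hypothesis supplies no finitely generated module to start from. The argument that replaces it is in Section 3.

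\item[(5)] If $X$ is an acyclic complex of injective modules and $F$ is flat, then $\Hom_R(F,X)$ is acyclic [2]. Hence if $Y$ is totally acyclic over $R$, then $\Hom_R(R_P,Y)$ is totally acyclic over $R_P$.

\item[(6)] A complex $X$ of injective modules is {\it minimal} if $Z^nX$ is essential in $X^n$ for all $n$. Every complex of injective modules is the direct sum of a minimal complex and a contractible one, and a homotopy equivalence between minimal complexes is an isomorphism ([19], Appendix B). Direct sums of minimal complexes are minimal. If the terms have property $t(P)$, minimality means that the differential kills their socles over $R_P$.

\item[(7)] A module $G$ is {\it $\Sigma$-pure injective} if every direct sum $G^{(I)}$ is pure injective. This holds if every product $G^I$ is a direct sum of modules with local endomorphism rings [23]. It also holds if there is a cardinal $\aleph$ such that every $G^I$ is a direct sum of modules of cardinality at most $\aleph$. A pure submodule of a $\Sigma$-pure injective module is a direct summand. An indecomposable pure injective module has a local endomorphism ring. With $G^+=\Hom_{\mathbb Z}(G,\mathbb Q/\mathbb Z)$, the module $G^{++}$ is pure injective and contains $G$ as a pure submodule. For these facts see ([15], Chapters 7 and 8).

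\item[(8)] Let $\cK$ be a compactly generated triangulated category, let $\cK^c$ be its subcategory of compact objects, and let $U\in\cK^c$. Let $\cT$ consist of the $X$ with $\Hom(U,X[n])=0$ for all $n$. Then $\cT$ is closed under direct sums and products, it is compactly generated, and its inclusion in $\cK$ has a left adjoint $\lambda$. This adjoint induces a fully faithful functor $\cK^c/\thick(U)\to\cT^c$, and each object of $\cT^c$ is a direct summand of an object in the image ([21], Section 1 and Theorem 2.1).
\end{itemize}

\sect{2. Totally acyclic complexes at a prime ideal}

In Sections 2, 3 and 4 we fix a prime ideal $P$. We put $S=R_P$, $\m=PS$, $k=\kappa(P)$ and $E=E(R/P)$. Let $K$ be the Koszul complex on a minimal generating set $x_1,\dots,x_e$ of $\m$, placed in degrees $-e,\dots,0$, and let
$$U=K\oplus(K\otimes_SE).$$

Let $\cD$ be the derived category of bounded complexes of $S$-modules with cohomology of finite length. It contains $U$ and equals $\thick(k)$. Each of its objects is isomorphic to a bounded complex of finitely generated modules. For a complex $X$ of injective $S$-modules, $\la -,X\ra$ is a well-defined functor on $\cD$. Let $\cK$ be the homotopy category of complexes of injective modules with property $t(P)$. It is compactly generated, and minimal injective resolutions identify $\cD$ with $\cK^c$ without changing $\la -,X\ra$ ([19], Lemma 2.1 and Proposition 2.3). Direct sums in $\cK$ are the usual ones. Products are obtained by applying $\Gamma_P$ to the usual ones.

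We apply (8) and put
$$\cT=\cT_P=\{X\in\cK : \la U,X\ra=0\},\qquad \cC=\cD/\thick(U).$$
We regard $\cC$ as a full subcategory of $\cT^c$, and we write $c$ for the object of $\cC$ given by $k$. For $X\in\cT$ we have $\la c,X\ra=\la k,X\ra$. If $X$ is minimal this is the socle of $X$, so it is zero only when $X=0$ in $\cT$. We say that an ideal {\it annihilates} a complex if its elements act null-homotopically. Thus $\m$ annihilates $c$, and
$$W=\la c,c\ra$$
is a graded $k$-algebra, in general not commutative. Matlis duality on $\cD$ fixes $k$ and interchanges $K$ and $K\otimes E$ up to shift. So it induces an $S$-linear duality on $\cC$ which fixes $c$.

\stat{Lemma 2.1.} {\it
{\rm (a)} Every complex in $\cT$ is acyclic.

{\rm (b)} Let $X$ be a complex of injective $S$-modules with $\la U,X\ra=0$. If a power of $\m$ annihilates $X$, then $X$ is totally acyclic over $R$.

{\rm (c)} If $S$ is Gorenstein, then $\cT$ consists of the acyclic complexes in $\cK$, and these are totally acyclic over $R$.}

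\pf Let $C$ be a complex of $S$-modules whose cohomology has property $t(P)$, and suppose $\Hom(K,C)$ is acyclic. We claim $C$ is acyclic. Put $C_j=\Hom(K(x_1,\dots,x_j),C)$. The cohomology of each $C_j$ has property $t(P)$. If $C_j$ is acyclic, then $x_j$ is bijective on the cohomology of $C_{j-1}$, and so $C_{j-1}$ is acyclic. This proves the claim, and with it (a).

In (b) the claim applies to $X$ and to $\Hom(E,X)$, so both are acyclic. Let $Q\neq P$ be prime. If there is an $r\in P\setminus Q$, then $r$ is both bijective and nilpotent on $\la E(R/Q),X\ra$, which is therefore zero. Otherwise there is an $r\in Q\setminus P$. It is locally nilpotent on $E(R/Q)$ and bijective on $X$, so $\Hom(E(R/Q),X)=0$. Now (b) follows from (1). Part (c) follows from (a) and (2).\eop

For a complex $Y$ of injective $R$-modules we put $Y(P)=\Gamma_P\Hom_R(R_P,Y)$. This complex lies in $\cK$. Evaluation at $1$ gives a map $Y(P)\to Y$, and $\Hom_R(k,-)$ turns this map into an isomorphism.

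\stat{Lemma 2.2.} {\it If $Y$ is totally acyclic, then $Y(P)\in\cT$.}

\pf By (5) the complex $Y'=\Hom_R(S,Y)$ is totally acyclic over $S$. So $\la K,Y'\ra=0$ and $\la K\otimes E,Y(P)\ra=\la K\otimes E,Y'\ra=0$. The terms of $Y'/Y(P)$ are direct sums of modules $E(R/Q)$ with $Q\subsetneq P$, and $\Hom(K,E(R/Q))$ is acyclic for these $Q$. Since $K$ is bounded we get $\la K,Y'/Y(P)\ra=0$. Hence $\la K,Y(P)\ra=0$.\eop

\stat{Proposition 2.3.} {\it The following are equivalent.

{\rm (a)} Some Gorenstein injective $R$-module with property $t(P)$ is not injective.

{\rm (b)} $\la k,Y\ra\neq0$ for some totally acyclic complex $Y$ of injective $R$-modules.

{\rm (c)} $\cT\neq0$.}

\pf Let $G=Z^0Y$ be as in (a), with $Y$ totally acyclic. The term of degree $1$ in the minimal injective resolution of $G$ has a non-zero socle, so $H^1\Hom(k,Y)=\Ext^1_R(k,G)\neq0$. Thus (a) implies (b). Lemma 2.2 shows that (b) implies (c). If (c) holds then $c\neq0$. By Lemma 2.1(b) and (2), $Z^0c$ is then Gorenstein injective and not injective.\eop

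We now bring in the decomposition hypothesis. We say that $R$ satisfies {\it condition} (D) if all Gorenstein injective $R$-modules are direct sums of indecomposable modules, or if all of them are pure injective.

\stat{Lemma 2.4.} {\it Let $R$ satisfy {\rm (D)} and let $X\in\cT$. Suppose that a power of $\m$ annihilates $X$ or that $S$ is Gorenstein. Then the canonical map from $X^{(\N)}$ to the product $\Gamma_P(X^{\N})$ is a split monomorphism in $\cT$.}

\pf By Lemma 2.1, $X$ and $X^{(\N)}$ are totally acyclic. Put $G=Z^0X$. We first show that $G^{(\N)}$ is pure injective. This is immediate under the second alternative in (D), so we assume the first.

The complex $X^{++}$ is an acyclic complex of injective $S$-modules. If $S$ is Gorenstein, it is totally acyclic by (2). Otherwise a power of $\m$ annihilates it. Replacing $U$ by a bounded complex of finitely generated modules, we have $\Hom(U,X^{++})\cong\Hom(U,X)^{++}$. So $X^{++}$ is totally acyclic by Lemma 2.1(b). In both cases every product of copies of $G^{++}$ is Gorenstein injective and pure injective. It is therefore a direct sum of indecomposable pure injective modules. By (7), $G^{++}$ is $\Sigma$-pure injective, and so is $G$.

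The pure inclusion $G^{(\N)}\to G^{\N}$ now splits. By (2), $X^{(\N)}\to X^{\N}$ has a left inverse up to homotopy. We restrict this left inverse to $\Gamma_P(X^{\N})$.\eop

The first half of the next proof is the usual passage from $\Sigma$-pure injectivity to a descending chain condition.

\stat{Proposition 2.5.} {\it Let $R$ satisfy {\rm (D)} and let $\alpha_j:c\to M_j$ $(j\geq1)$ be morphisms in $\cC$. Suppose that one power of $\m$ annihilates all the $M_j$ or that $S$ is Gorenstein. If $\alpha_{j+1}$ factors through $\alpha_j$ for all $j$, or if $\alpha_j$ factors through $\alpha_{j+1}$ for all $j$, then $\alpha_j$ and $\alpha_{j+1}$ factor through each other for all large $j$.}

\pf Suppose first that each $\alpha_{j+1}$ factors through $\alpha_j$. Put $X=\bigoplus M_j$, and let $r:\Gamma_P(X^{\N})\to X^{(\N)}$ be a left inverse as in Lemma 2.4. Let $F_j\subset\Hom_{\cT}(c,X)$ consist of the maps that factor through $\alpha_j$. It is enough to show that the descending chain $(F_j)$ stops, because $\alpha_j$ followed by the inclusion $M_j\to X$ lies in $F_j$.

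If it does not stop, then after passing to a subsequence there are $a_j\in F_j\setminus F_{j+1}$ for all $j$. They define a map $a:c\to\Gamma_P(X^{\N})$. Since $c$ is compact, the $n$-th component of $ra$ is zero for some $n$. Write $a=a'+a''$, where $a'$ has components $a_1,\dots,a_n,0,0,\dots$. The $n$-th component of $ra'$ is $a_n$. All components of $a''$ lie in $F_{n+1}$, so $a''$ and $ra''$ factor through $\alpha_{n+1}$. This gives the contradiction $a_n\in F_{n+1}$.

Now suppose that each $\alpha_j$ factors through $\alpha_{j+1}$. Choose triangles
$$L_j\stackrel{\beta_j}{\longrightarrow}c\stackrel{\alpha_j}{\longrightarrow}M_j\longrightarrow L_j[1]$$
in $\cC$. If $\m^n$ annihilates $M_j$, then $\m^{n+1}$ annihilates $L_j$. Since $\alpha_j\beta_{j+1}=0$, the map $\beta_{j+1}$ factors through $\beta_j$. We apply the first case to the duals of the $\beta_j$ and find that $\beta_j$ factors through $\beta_{j+1}$ for large $j$. Then $\alpha_{j+1}\beta_j=0$, and so $\alpha_{j+1}$ factors through $\alpha_j$.\eop

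\stat{Corollary 2.6.} {\it If $R$ satisfies {\rm (D)}, then $W$ has finite length as a graded left $W$-module.}

\pf The left ideal generated by homogeneous elements $w_1,\dots,w_r$ consists of the maps that factor through $(w_i):c\to\bigoplus_ic[\deg w_i]$. So by Proposition 2.5 the finitely generated graded left ideals satisfy both chain conditions. By the ascending one, all graded left ideals are finitely generated.\eop

\sect{3. Twisting by Koszul cycles}

In this section we assume that $\cT\neq0$ and that $W$ has finite length as a graded left module. We will show that $\widehat S$ is a hypersurface. The difficulty is that the graded pieces of $W$ are not known to have finite dimension over $k$.

The plan is as follows. Two independent classes in the first Koszul homology let us deform $c$ over a polynomial ring in two variables $z_1,z_2$. The single object $U$ which defines $\cT$ then singles out finitely many irreducible forms in $z_1,z_2$. Any other irreducible form gives an element of $W$ whose powers generate a strictly descending chain of left ideals.

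We start with two lemmas on the ring $W[z]=W[z_1,z_2]$, where the $z_i$ are central of degree $2$. This ring is graded left noetherian by the Hilbert basis theorem. The Artin-Rees lemma holds, with the usual proof, for ideals generated by central homogeneous elements. Let $\cA$ be the abelian category of finitely generated graded left $W[z]$-modules. Submodules and lengths are always taken in the graded sense.

A {\it good filtration} of $B\in\cA$ is an increasing exhaustive filtration by $W$-submodules $B_n$ $(n\in\mathbb Z)$ such that $B_n=0$ for $n\ll0$, $z_iB_n\subset B_{n+2}$, and $\gr B=\bigoplus B_n/B_{n-1}$ is finitely generated over $W[z]$. We call $n$ the {\it order}. So $\gr B$ is graded both by degree and by order, and its part of each order has finite length over $W$. A finite set of homogeneous generators of $B$ defines a good filtration.

For an irreducible homogeneous polynomial $p\in k[z_1,z_2]$, let $\cS_p$ be the class of $B\in\cA$ such that $\gr B/p\gr B$ has finite length for some good filtration.

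\stat{Lemma 3.1.} {\it The condition defining $\cS_p$ does not depend on the good filtration. The class $\cS_p$ is closed under shifts, submodules, quotients and extensions.}

\pf Consider the finitely generated bigraded modules $V$ such that $V/pV$ has finite length. This class is closed under shifts, quotients and extensions. It is also closed under submodules: if $V'\subset V$, then by the Artin-Rees lemma $V'/pV'$ is a subquotient of some $V/p^nV$.

We compare filtrations as one does for characteristic varieties of $D$-modules. Suppose two filtrations satisfy $B_n\subset B'_n\subset B_{n+1}$ for all $n$. Up to shifts, each of the two associated graded modules is an extension built from $\bigoplus B'_n/B_n$ and $\bigoplus B_{n+1}/B'_n$. So one lies in the above class if and only if the other does. Any two good filtrations satisfy $B'_{n-a}\subset B_n\subset B'_{n+a}$ for some $a$. The filtrations $(B_n+B'_{n+j})_n$, for $-a\leq j\leq a$, lead from the first to a shift of the second by steps of the kind just treated. This proves the first claim.

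The second claim follows, since a good filtration of the middle term of a short exact sequence induces good filtrations of the other terms for which $\gr$ is exact.\eop

\stat{Lemma 3.2.} {\it Let $B\in\cA$ satisfy $B=(z_1,z_2)B$. Then every subquotient of $B$ has the same property, and $B\in\cS_p$ for all but finitely many $p$, counted up to scalars.}

\pf The first claim is clear for quotients and follows from the Artin-Rees lemma for submodules. The module $B$ is generated by a $W$-submodule of finite length. So it has a finite filtration whose factors are quotients of modules $L[z]=L\otimes_kk[z_1,z_2]$, with $L$ a simple graded $W$-module. By the first claim and Lemma 3.1 we may assume that $B=L[z]/J$. Here $J\neq0$, since $L[z]\neq(z_1,z_2)L[z]$.

We filter $L[z]$ by twice the degree in the $z_i$. Then $\gr B=L[z]/\gr J$. For some $h$, the part of $\gr J$ of degree $h$ in the $z_i$ contains a simple $W$-submodule $L'$. For each monomial, the corresponding coefficient map $L'\to L$ is zero or injective. Using the lexicographically largest monomial for which it is injective, we see that $L'[z]\to L[z]$ is injective. So $\gr B$ is a quotient of $V=L[z]/L'[z]$, and for $n\geq h$ the part of $V$ of degree $n$ in the $z_i$ has length $(n+1)-(n-h+1)=h$.

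Let $V_p$ be the kernel of $p$ on $V$. The sum of all the $V_p$ is finitely generated, so it is killed by a product $q=p_1\cdots p_r$ of irreducible forms. If $p$ does not divide $q$, then $(p,q)$ contains a power of $(z_1,z_2)$, and so $V_p$ has finite length. In high degrees, multiplication by $p$ is then an injective map between $W$-modules of length $h$. So it is surjective there, and $V/pV$ has finite length.\eop

Now suppose that $\zeta_1,\zeta_2\in K^{-1}$ are cycles whose classes in $H^{-1}(K)$ are linearly independent over $k$. They lie in $\m K^{-1}$ because the $x_a$ generate $\m$ minimally. We regard $K$ as the exterior algebra on a basis $(e_a)$ of $K^{-1}$ with $\partial_Ke_a=x_a$, and we put
$$F=K\otimes_SS[z_1,z_2],\qquad \partial=\partial_K+z_1\zeta_1+z_2\zeta_2,$$
where the $\zeta_i$ act by left multiplication. Then $\partial^2=0$ and $\partial F\subset\m F$. This is a dual form of Tate's adjunction of variables to kill cycles [22].

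Let $X$ be a minimal complex representing $c$. The complex $X\otimes_SF$ lies in $\cK$, though it need not lie in $\cT$. For $M\in\cD$ we put
$$\Phi(M)=\la M,X\otimes_SF\ra.$$
The algebra $W$ acts through $X$ and the $z_i$ act through $F$. So $\Phi$ is a contravariant functor to graded $W[z]$-modules which takes triangles to exact sequences. The differential of $X\otimes F$ kills the socle, so
$$\Phi(k)=(\soc X)\otimes_kF/\m F,\qquad\text{where }\ \soc X=\la k,X\ra\cong W\neq0.$$
Thus $\Phi(k)$ is a non-zero free $W[z]$-module of finite rank. Since $\cD=\thick(k)$, the functor $\Phi$ takes values in $\cA$. We give $\Phi(k)$ the good filtration in which $(\soc X)\otimes F^r$ has order $r$.

\stat{Lemma 3.3.} {\it $\Phi(U)=(z_1,z_2)\Phi(U)$.}

\pf Put $B=\la U,X\otimes F/z_1F\ra$. Since $z_1$ is injective on $F$ with degreewise free cokernel, $\Phi(U)/z_1\Phi(U)$ embeds in $B$, and the quotient embeds in a shift of $\Phi(U)$. So $B\in\cA$. Likewise $z_2$ is injective on $F/z_1F$, with cokernel $K$. We have $\la U,X\otimes K\ra=0$, because $X\otimes K$ is built from finitely many shifts of $X$. So $z_2$ is bijective on $B$. The first claim of Lemma 3.2, applied to the submodule $\Phi(U)/z_1\Phi(U)$ of $B$, gives the result.\eop

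\stat{Lemma 3.4.} {\it There are $y_1,y_2\in\Ext^2_S(k,k)$ such that the operators $\Phi(y_i)-z_i$ on $\Phi(k)$ raise order by at most $1$.}

\pf Fix $i$. Let $Z=Z^{-1}K$, and choose $\eta:Z\to k$ which kills the boundaries and has $\eta(\zeta_l)=\delta_{il}$. We have exact sequences
$$0\to k\to K^{-1}/\ker\eta\to\m\to0,\qquad 0\to\m\to S\to k\to0.$$
Let $y_i$ be their Yoneda product, with the sign for which $\Phi(y_i)$ is the composite of the two connecting maps.

Write $\zeta_l=\sum_{a,b}\beta_{lab}x_be_a$ with $\beta_{lab}\in S$. Let $\iota_b$ be contraction with the dual of $e_b$, and let $\gamma_b$ be left multiplication by $\sum_{l,a}\beta_{lab}z_le_a$. Putting $D_b=\iota_b+\gamma_b$ we have
$$\partial=\sum_bx_bD_b,\qquad \iota_a\gamma_b+\gamma_b\iota_a=\sum_l\beta_{lab}z_l .$$

We compute $\Phi(y_i)(v\otimes f)$ for $v\in\soc X^s$ and $f\in F^r$. Since $X^s$ is injective, the map $Z\to X^s$ sending $\zeta$ to $\eta(\zeta)v$ extends to $\psi:K^{-1}\to X^s$. Put $\psi_a=\psi(e_a)$. As $\eta$ kills the boundaries, we have $x_a\psi_b=x_b\psi_a$. The first connecting map sends $v\otimes f$ to the map $\m\to X\otimes F$ given by $x_a\mapsto d(\psi_a\otimes f)$.

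Since $d_Xv=0$, the map $d_X\psi$ kills $Z$. So there is a $t\in X^{s+1}$ with $x_at=d_X\psi_a$ for all $a$. The element
$$\theta=t\otimes f+(-1)^s\sum_b\psi_b\otimes D_bf$$
satisfies $x_a\theta=d_X\psi_a\otimes f+(-1)^s\psi_a\otimes\partial f=d(\psi_a\otimes f)$. Hence $\Phi(y_i)(v\otimes f)=d\theta$. This element has components in $X\otimes F^r$, $X\otimes F^{r+1}$ and $X\otimes F^{r+2}$, and the last of them is
$$\sum_b\psi_b\otimes\partial D_bf=\sum_{a,b}x_a\psi_b\otimes D_aD_bf.$$
Here $x_a\psi_b$ is symmetric in $a$ and $b$, while $\iota_a\iota_b$ and $\gamma_a\gamma_b$ are alternating. So only the mixed terms remain, and by symmetry their sum is
\begin{align*}
\sum_{a,b}x_a\psi_b\otimes(\iota_a\gamma_b+\gamma_b\iota_a)f
&=\sum_{l,a,b}\beta_{lab}x_b\psi_a\otimes z_lf\\
&=\sum_l\psi(\zeta_l)\otimes z_lf=v\otimes z_if.
\end{align*}
This proves the lemma.\eop

\stat{Theorem 3.5.} {\it If $\cT\neq0$ and $W$ has finite length as a graded left module, then $\widehat S$ is a hypersurface. In particular $S$ is Gorenstein.}

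\pf The dimension of $H^{-1}(K)$ is the number of relations in a minimal Cohen presentation of $\widehat S$ ([5], Theorem 2.3.2). So if the theorem fails, there are cycles $\zeta_1,\zeta_2$ as above. Over any field there are infinitely many pairwise non-associate irreducible forms in two variables. By Lemmas 3.2 and 3.3 we can therefore choose $p$ with $\Phi(U)\in\cS_p$.

Let $d$ be the degree of $p$ in the $z_i$. Let $u\in\Ext^{2d}_S(k,k)$ be obtained from $p$ by replacing each monomial $z_1^az_2^b$ with $y_1^ay_2^b$. By Lemma 3.4, $\Phi(u)$ raises order by at most $2d$ and induces multiplication by $p$ on the free module $\gr\Phi(k)$. This multiplication is injective. So $\Phi(u)$ is injective, and its cokernel has associated graded module $\gr\Phi(k)/p\gr\Phi(k)$. The latter is killed by $p$ and has infinite length. By Lemma 3.1,
$$\operatorname{Coker}\Phi(u)\notin\cS_p.\eqno(*)$$

By Lemma 3.1 we can form the abelian quotient category $\cA/\cS_p$. Let $\overline\Phi$ be $\Phi$ followed by the quotient functor. It vanishes on $\thick(U)$, so it inverts every morphism whose cone lies in $\thick(U)$. Hence it factors through $\cC$.

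The chain $Wu\supset Wu^2\supset\cdots$ stops. So $u^j=wu^{j+1}$ for some $j$ and some homogeneous $w\in W$. By (8) this is an equation between morphisms of $\cC$. Omitting shifts from the notation, we get
$$\overline\Phi(u)^j=\overline\Phi(u)^j\,\overline\Phi(u)\,\overline\Phi(w).$$
Since $\overline\Phi(u)$ is a monomorphism, $\overline\Phi(u)\overline\Phi(w)$ is the identity. So $\overline\Phi(u)$ is an epimorphism, contrary to $(*)$.\eop

\sect{4. Gorenstein local rings of finite Cohen-Macaulay type}

In this section $S$ is Gorenstein. We put $A=\widehat S$ and $(-)^\vee=\Hom_A(-,E)$. The arguments adapt those used for pure semisimple triangulated categories in [18] and for Gorenstein projective modules in [3].

Let $M$ be a non-free indecomposable maximal Cohen-Macaulay $A$-module. Dualizing its minimal complete free resolution gives a minimal acyclic complex $X_M\in\cT$ with $Z^0X_M=M^\vee$. So $M^\vee$ is a Gorenstein injective $R$-module by Lemma 2.1(c). It is not injective, and its endomorphism ring $\End_A(M)^{\rm op}$ is local. By (2), $\End_{\cT}(X_M)$ is a non-zero quotient of this ring, so $X_M$ is indecomposable in $\cT$. By (6), $X_M$ determines $M$.

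\stat{Lemma 4.1.} {\it The morphisms between any two objects of $\cT^c$ form an $S$-module of finite length. Every object of $\cT^c$ is a finite direct sum of complexes $X_M$.}

\pf Let $L$ be the minimal free resolution of $k$ over $A$. Since $A$ is Gorenstein, there is a surjective chain map $T\to L$ which is bijective in high homological degrees, where $T$ is an acyclic complex of finitely generated free modules. The cokernel $J$ of $L^\vee\to T^\vee$ is a bounded above complex of injective modules. Each $X\in\cT$ is totally acyclic. So $\Hom(J,X)$ is the limit of a tower of surjections between the acyclic complexes $\Hom(J^{\geq-n},X)$, and hence it is acyclic. Thus $\la T^\vee,X\ra=\la L^\vee,X\ra$ for all $X\in\cT$, which means that $c\cong T^\vee$.

The terms of $T^\vee$ are finite sums of copies of $E$, so each graded piece of $\la c,c\ra=\la k,T^\vee\ra$ has finite length. Since $\cT^c=\thick(c)$, the first claim follows. If $X\in\cT^c$ is minimal, its terms therefore have socles of finite length. So $X^\vee$ is an acyclic complex of finitely generated free $A$-modules, and $(Z^0X)^\vee$ is a finite direct sum of indecomposable maximal Cohen-Macaulay modules. The second claim now follows from (2).\eop

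\stat{Proposition 4.2.} {\it The ring $A$ has finite Cohen-Macaulay type if and only if $\cT^c$ has only finitely many indecomposable objects up to isomorphism. In this case all the $X_M$ are compact in $\cT$, and every object of $\cT$ is a direct sum of complexes $X_M$.}

\pf Lemma 4.1 gives the ``only if'' part. Conversely, let $C_1,\dots,C_r$ be the indecomposable objects of $\cT^c$, and put $C=\bigoplus C_i$. The ring $\End_{\cT}(C)$ is artinian. Let $X\in\cT$. If $a:C^n\to X$ and $g:C\to C^n$ satisfy $ag=0$, then $a$ factors through the cone of $g$, and this cone is a summand of some $C^m$. By the equational criterion, $\Hom_{\cT}(C,X)$ is a flat right $\End_{\cT}(C)$-module. So it is projective, and hence a direct sum of modules $\Hom_{\cT}(C,C_i)$.

This decomposition gives a map from a direct sum of copies of the $C_i$ to $X$ which $\Hom_{\cT}(C,-)$ makes bijective. Every shift of $c$ is a sum of copies of the $C_i$, so the map is an isomorphism. In particular each $X_M$, being indecomposable, is one of the $C_i$. The remaining claims follow.\eop

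\stat{Proposition 4.3.} {\it If $R$ satisfies {\rm (D)}, then $A$ has finite Cohen-Macaulay type.}

\pf Consider the functor $\Hom_{\cT}(c,-)$ on the Krull-Schmidt category $\cT^c$. A finitely generated subfunctor consists of the maps that factor through one morphism $c\to X$. By (8) we can take $X\in\cC$. By Proposition 2.5 these subfunctors satisfy both chain conditions, so the functor has finite length. A simple functor is non-zero on just one indecomposable object. Hence $\Hom_{\cT}(c,X)\neq0$ for only finitely many indecomposable $X\in\cT^c$.

On the other hand, if $X$ is minimal and $\Hom_{\cT}(c,X)=\soc X^0$ is zero, then $Z^0X=0$, and $X$ is contractible by (2). So $\cT^c$ has only finitely many indecomposable objects, and Proposition 4.2 applies.\eop

\sect{5. Decompositions of Gorenstein injective modules}

We now let the prime ideal vary. Let $\Delta$ be the set of primes $P$ such that some Gorenstein injective $R$-module with property $t(P)$ is not injective. By Proposition 2.3 these are the $P$ with $\cT_P\neq0$. By Lemma 2.1(a) and (2), $R_P$ is not regular when $P\in\Delta$.

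\stat{Proposition 5.1.} {\it Suppose that $R_Q$ is regular whenever $Q\subsetneq P$ and $P\in\Delta$. Then for every totally acyclic complex $Y$ of injective modules the natural map $\bigoplus_{P\in\Delta}Y(P)\to Y$ is a homotopy equivalence.}

\pf The hypothesis implies that there are no proper inclusions between members of $\Delta$. Put $Y'=\bigoplus_{P\in\Delta}Y(P)$. By Lemmas 2.2 and 2.1(a) this is an acyclic complex of injective modules. We claim that $\la\kappa(Q),Y'\ra\to\la\kappa(Q),Y\ra$ is bijective for each prime $Q$.

Any map from $\kappa(Q)$ to a term of $Y'$ lands in the sum of the $Y(P)$ with $P\supset Q$. If $Q\in\Delta$, only $P=Q$ contributes, and the claim follows. If $Q\notin\Delta$, then $\la\kappa(Q),Y\ra=0$ by Proposition 2.3. In this case either no member of $\Delta$ contains $Q$, and $\Hom(\kappa(Q),Y')=0$, or $R_Q$ is regular. If $R_Q$ is regular, then $\Hom(R_Q,Y')$ is contractible by (5) and (2), and again $\la\kappa(Q),Y'\ra=0$. This proves the claim.

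So the cone $C$ of $Y'\to Y$ has $\la\kappa(Q),C\ra=0$ for all $Q$. We show that $C$ is contractible (compare the theory of cosupport in [4]). Suppose a module $M$ has a continuous well-ordered filtration whose factors are killed by $\la -,C\ra$. Then $\Hom(M,C)$ is the limit of a continuous tower of surjections with acyclic kernels, so $\la M,C\ra=0$. If $Q$ were maximal among the primes with $\la R/Q,C\ra\neq0$, this would apply to the cokernel of $R/Q\to\kappa(Q)$, which is filtered by modules $R/Q'$ with $Q'\supsetneq Q$. We would get $\la R/Q,C\ra\cong\la\kappa(Q),C\ra=0$. So there is no such $Q$, and $\la M,C\ra=0$ for every module $M$. Taking $M=Z^nC$ shows that $C^{n-1}\to Z^nC$ is a split epimorphism for all $n$.\eop

We can now prove our main result.

\stat{Theorem 5.2.} {\it For a commutative noetherian ring $R$ the following are equivalent.

{\rm (a)} Every Gorenstein injective module is a direct sum of indecomposable modules.

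{\rm (b)} Every Gorenstein injective module is a direct sum of modules with local endomorphism rings.

{\rm (c)} There is a cardinal $\aleph$ such that every Gorenstein injective module is a direct sum of modules of cardinality at most $\aleph$.

{\rm (d)} Every Gorenstein injective module is pure injective.

{\rm (e)} For each prime ideal $P$, either every Gorenstein injective module with property $t(P)$ is injective, or $\widehat{R_P}$ is a simple singularity.

When these hold, the Gorenstein injective modules are exactly the direct sums of modules of the following two kinds:

{\rm (i)} $E(R/P)$, where $P$ is any prime ideal;

{\rm (ii)} $\Hom_{\widehat{R_P}}(M,E(R/P))$, where $\widehat{R_P}$ is a simple singularity and $M$ is one of its finitely many non-free indecomposable maximal Cohen-Macaulay modules.

\noindent The multiplicities of these summands are uniquely determined.}

\pf Assume (a) or (d), so that $R$ satisfies (D). Let $P\in\Delta$. By Corollary 2.6 and Theorem 3.5 the ring $R_P$ is Gorenstein. By Proposition 4.3 its completion has finite Cohen-Macaulay type. It is not regular, so (e) holds.

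Assume (e). Let $P\in\Delta$ and $Q\subsetneq P$. Some non-maximal prime of $\widehat{R_P}$ lies over $Q$, and the localization there is regular by (3). So $R_Q$ is regular by flat descent, and Proposition 5.1 applies. Let $G=Z^0Y$ with $Y$ totally acyclic. By Proposition 5.1, Lemma 2.2 and Proposition 4.2, $Y$ is homotopy equivalent to a direct sum of complexes $X_M$ belonging to various $P\in\Delta$. This direct sum is minimal. By (6), $Y$ is isomorphic to its direct sum with a contractible complex. Taking cycles and using (1), we see that $G$ is a direct sum of modules of kinds (i) and (ii). These modules have local endomorphism rings and form a set up to isomorphism. So (b) and (c) hold.

Clearly (b) implies (a). Products of Gorenstein injective modules are Gorenstein injective, so by (7) condition (c) makes every Gorenstein injective module $\Sigma$-pure injective. Thus (c) implies (d), and the five conditions are equivalent.

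Suppose they hold. The modules in (i) and (ii) are Gorenstein injective. A direct sum of such modules is pure in their product, which is $\Sigma$-pure injective. So it is a summand of the product and is Gorenstein injective. The listed modules are pairwise non-isomorphic, and Azumaya's theorem gives the uniqueness.\eop

For the rings considered in [8], and for artinian rings, the criterion takes the following forms.

\stat{Corollary 5.3.} {\it Let $R$ be Gorenstein. Every Gorenstein injective module is a direct sum of indecomposable modules if and only if each $\widehat{R_P}$ is regular or a simple singularity. If $R$ is a finitely generated $\mathbb C$-algebra, this means that its singular locus consists of finitely many closed points, all of type $A$, $D$ or $E$.}

\pf If $R_P$ is Gorenstein and not regular, then $\widehat{R_P}$ has a non-free maximal Cohen-Macaulay module, and so $P\in\Delta$. Thus $\Delta$ is the singular locus. Now use Theorem 5.2 and (3).\eop

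\stat{Corollary 5.4.} {\it Let $R$ be an artinian local ring with a Gorenstein injective module that is not injective. Every Gorenstein injective module is a direct sum of indecomposable modules if and only if $R$ is a principal ideal ring.}

\pf An artinian hypersurface is a principal ideal ring. An artinian local principal ideal ring which is not a field is a simple singularity.\eop

\stat{Remark 5.5.} Both alternatives of Theorem 5.2(e) can occur at singular points of one domain. Let $R$ be the coordinate ring of an irreducible complex affine curve with two singular points, a node and a point $P$ with $\widehat{R_P}=\mathbb C[[t^3,t^4,t^5]]$. For a suitable $s\neq0$, the ring $R_P/(s)$ is not Gorenstein and its maximal ideal has square zero. Totally acyclic complexes over such a ring are contractible ([14], Section 6). If $Y$ is totally acyclic over $R$, then $\Hom_R(R_P/(s),Y)$ is totally acyclic over $R_P/(s)$, and so $\la\kappa(P),Y\ra=0$. Thus $\Delta$ consists of the node alone. The ring $R$ is not Gorenstein, it satisfies Theorem 5.2, and it has exactly two non-injective indecomposable Gorenstein injective modules.

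\sect{6. Decompositions of Gorenstein projective modules}

Kaplansky proved that a summand of a direct sum of countably generated modules is again such a direct sum [16]. In particular every projective module is one. Theorem 5.2 also tells us when this has a Gorenstein counterpart.

In this section $R$ has a dualizing complex $D$. We use the following results from ([14], Sections 2, 4 and 5). The homotopy category of complexes of projective modules is compactly generated. Its compact objects are represented by complexes of finitely generated projective modules, and they form a category dual to the bounded derived category of finitely generated modules. Its subcategory $\mathcal P$ of totally acyclic complexes is defined, as in (8), by one compact object $V$. The functor $D\otimes_R-$ is an equivalence from $\mathcal P$ to the homotopy category $\mathcal I$ of totally acyclic complexes of injective modules. In particular $\mathcal I$ is closed under direct sums.

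\stat{Theorem 6.1.} {\it Let $R$ have a dualizing complex. Every Gorenstein projective module is a direct sum of countably generated modules if and only if $R$ satisfies the conditions of Theorem 5.2.}

\pf Suppose the Gorenstein projective modules decompose in this way. By the dual of (2), there is a set of objects of $\mathcal P$ such that every object is a direct sum of copies of them. The same then holds in $\mathcal I$. We represent the objects in this set by minimal complexes. Then (6) and (1) give condition (c) of Theorem 5.2.

Conversely, assume the conditions of Theorem 5.2. Every object of $\mathcal I$ is a direct sum of complexes $X_M$. Let $X_M\in\cT_P$. No other member $P'$ of $\Delta$ contains $P$, so there are no non-zero maps from a module with property $t(P)$ to one with property $t(P')$. Since $X_M$ is compact in $\cT_P$, Proposition 5.1 shows that it is compact in $\mathcal I$. Hence every object of $\mathcal P$ is a direct sum of compact objects. By (8) each of these is a summand of some $\lambda C$, with $C$ a compact complex of projective modules.

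We claim that $\lambda C$ can be taken to have countably generated terms. It is the homotopy colimit of a sequence $C=C_0\to C_1\to\cdots$. Here $C_{n+1}$ is the cone of a map to $C_n$ from a direct sum of shifts of $V$, with one summand for each member of a homogeneous generating set of the $R$-module $\la V,C_n\ra$. The modules $\la V,C\ra$ and $\la V,V\ra$ are finitely generated in each degree. By induction each $\la V,C_n\ra$ is countably generated, so countably many summands suffice at each step. This proves the claim.

Taking cycles, we see that each Gorenstein projective module is a summand of the direct sum of a free module and a family of countably generated modules. Kaplansky's theorem finishes the proof.\eop

\stat{Remark 6.2.} We do not know whether Theorem 6.1 holds without a dualizing complex. We also do not give a test, in terms of equations for $R_P$, for the first alternative of Theorem 5.2(e). That is the separate problem of deciding whether there are any non-injective Gorenstein injective modules at $P$.

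\begin{thebibliography}{99}
\bibitem{1} M. Auslander, Isolated singularities and existence of almost split sequences, in: Representation Theory II, Lecture Notes in Math. 1178, Springer, 1986, 194--242.
\bibitem{2} S. Bazzoni, M. Cort\'es-Izurdiaga and S. Estrada, Periodic modules and acyclic complexes, Algebr. Represent. Theory 23 (2020), 1861--1883.
\bibitem{3} A. Beligiannis, On algebras of finite Cohen-Macaulay type, Adv. Math. 226 (2011), 1973--2019.
\bibitem{4} D. J. Benson, S. B. Iyengar and H. Krause, Colocalizing subcategories and cosupport, J. Reine Angew. Math. 673 (2012), 161--207.
\bibitem{5} W. Bruns and J. Herzog, Cohen-Macaulay Rings, Cambridge University Press, 1993.
\bibitem{6} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, Cohen-Macaulay modules on hypersurface singularities II, Invent. Math. 88 (1987), 165--182.
\bibitem{7} L. W. Christensen, G. Piepmeyer, J. Striuli and R. Takahashi, Finite Gorenstein representation type implies simple singularity, Adv. Math. 218 (2008), 1012--1026.
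\bibitem{8} E. E. Enochs and Z. Huang, Canonical filtrations of Gorenstein injective modules, arXiv:0909.4138.
\bibitem{9} E. E. Enochs and O. M. G. Jenda, Relative Homological Algebra, de Gruyter, 2000.
\bibitem{10} A. J. Feickert and S. Sather-Wagstaff, Gorenstein injective filtrations over Cohen-Macaulay rings with dualizing modules, arXiv:1412.2654.
\bibitem{11} J. Herzog, Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren Cohen-Macaulay-Moduln, Math. Ann. 233 (1978), 21--34.
\bibitem{12} H. Holm, Gorenstein homological dimensions, J. Pure Appl. Algebra 189 (2004), 167--193.
\bibitem{13} Y. Hua, S.-J. Li and C. Zhang, On the existence of Gorenstein injective covers, arXiv:2610.18620.
\bibitem{14} S. Iyengar and H. Krause, Acyclicity versus total acyclicity for complexes over noetherian rings, Doc. Math. 11 (2006), 207--240.
\bibitem{15} C. U. Jensen and H. Lenzing, Model Theoretic Algebra, Gordon and Breach, 1989.
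\bibitem{16} I. Kaplansky, Projective modules, Ann. of Math. 68 (1958), 372--377.
\bibitem{17} H. Kn\"orrer, Cohen-Macaulay modules on hypersurface singularities I, Invent. Math. 88 (1987), 153--164.
\bibitem{18} H. Krause, Smashing subcategories and the telescope conjecture -- an algebraic approach, Invent. Math. 139 (2000), 99--133.
\bibitem{19} H. Krause, The stable derived category of a noetherian scheme, Compos. Math. 141 (2005), 1128--1162.
\bibitem{20} E. Matlis, Injective modules over Noetherian rings, Pacific J. Math. 8 (1958), 511--528.
\bibitem{21} A. Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.
\bibitem{22} J. Tate, Homology of Noetherian rings and local rings, Illinois J. Math. 1 (1957), 14--27.
\bibitem{23} B. Zimmermann-Huisgen, Rings whose right modules are direct sums of indecomposable modules, Proc. Amer. Math. Soc. 77 (1979), 191--197.
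\end{thebibliography}

\end{document}
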